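# A highest weight proof of the Barbasch–Pandžić induction theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barbasch and Pandžić proved that unitary induction for complex reductive groups preserves non-vanishing of Dirac cohomology, provided twice the induced infinitesimal character is regular and integral. We prove this by reading off the top weight of one tensor product. One further inequality gives the converse and the exact multiplicity, for every irreducible unitary inducing representation.

## 1. Introduction

Let $G$ be a connected complex reductive group, viewed as a real group, with maximal compact subgroup $K$. Let $P=MN$ be a parabolic subgroup, with $M$ stable under the Cartan involution, and put $L=K\cap M$. Induction is normalized, representations are identified with their Harish-Chandra modules, and $H_D$ denotes Dirac cohomology.

The main theorem of Barbasch and Pandžić is the following.

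**Theorem A** ([BP, Theorem 2.4]). *Let $\pi_M$ be an irreducible unitary representation of $M$ with $H_D(\pi_M)\neq0$, and let $\xi$ be a unitary character of $M$. If twice the infinitesimal character of $\pi=\operatorname{Ind}_P^G(\pi_M\otimes\xi)$ is regular and integral, then $H_D(\pi)\ne0$.*

In [BP], $\xi$ is also assumed dominant. We do not need this.

Our proof also leads to a sharper statement. Write $E(\cdot)$ and $F(\cdot)$ for the irreducible modules of $\mathfrak k$ and $\mathfrak l$ with a given highest weight. Write $\rho$ and $\rho_M$ for the corresponding half sums of positive roots.

**Theorem B.** *Let $\sigma$ be an irreducible unitary representation of $M$, and let $\pi=\operatorname{Ind}_P^G\sigma$, which may be reducible. Then $H_D(\pi)\neq0$ if and only if $H_D(\sigma)\ne0$ and the infinitesimal character of $\pi$ is regular.*

*In that case $\sigma$ has infinitesimal character of the form $(\Lambda/2,-\Lambda/2)$. For the positive roots making $\Lambda$ dominant,*
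$$H_D(\sigma)\cong F(\Lambda-\rho_M)^{\oplus m},\qquad H_D(\pi)\cong E(\Lambda-\rho)^{\oplus m},$$
*with the same $m$.*

**Corollary C.** *Suppose that $\pi$ is induced from a unitary character of $M$ and that twice its infinitesimal character is regular and integral. Then $H_D(\pi)$ consists of $2^{\lfloor r/2\rfloor}$ copies of $E(\Lambda-\rho)$, where $r=\operatorname{rank}K$.*

The case $\Lambda=\rho$, that is, infinitesimal character $\rho/2$, is the other main result of [BP], their Theorem 3.3.

### Previous work

The only proof of Theorem A in full generality that I know is the original one, which later papers such as [DW1, ALM] quote. It begins with the theorems of Parthasarathy and Huang–Pandžić, Frobenius reciprocity, and a factorization of the spin module. It then takes three further steps:

1. It extracts a Parthasarathy–Ranga Rao–Varadarajan (PRV) component from a tensor product.
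2. Using two positive systems and the longest Weyl group element of $M$, it writes the lowest weight of that component as a sum of roots of $\mathfrak n$.
3. It constructs a vector of this weight in $\bigwedge^*\mathfrak n$ and checks by a root computation that it is a lowest weight vector.

The multiplicity in [BP, Theorem 3.3] is obtained separately, from a lemma of Kostant on sums of positive roots.

Parts of Theorem B are also known.

- In the good range for cohomological induction, Dong proved that non-vanishing passes in both directions ([D1, Theorem 6.1]; see [DD, §2.3]). Dong and Huang [DH] gave a formula in the weakly good range for real groups. Theorems A and B impose no such range condition.
- Barbasch, Dong and Wong [BDW] proved that, for complex classical groups, the nonzero Dirac cohomology of an irreducible unitary representation has multiplicity $2^{\lfloor r/2\rfloor}$. They use the classification of these representations and the $K$-spectra of unipotent representations. The exceptional groups are treated by classification in [DD, D2, DW2, BWo].

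### What is new

The main contribution is the proof of Theorem A in §3. It keeps the standard starting point of [BP] and removes all three steps above. When the tensor factors in Frobenius reciprocity are grouped differently, the required constituent is generated by the top weight vector, so nothing has to be constructed.

Theorem B then needs neither Kostant's lemma nor any classification. I have not found it in this generality in the literature.

The finite-dimensional ideas are classical. The constituent we use is the leading member of a Gross–Kostant–Ramond–Sternberg multiplet [GKRS, Ko]. In §4 we compare a finite-dimensional norm bound with the Dirac inequality, as is done for $(\mathfrak g,K)$-cohomology in [BW, HP1]. We prove directly what we need of both ideas, and use no result of [BP].

## 2. Notation and standard facts

Real Lie algebras carry a subscript $0$, which is dropped on complexification. Write the Cartan decomposition as $\mathfrak g_0=\mathfrak k_0\oplus\mathfrak s_0$. Since $G$ is complex, $\mathfrak s\cong\mathfrak k$ as $K$-modules. Fix an invariant form that makes this decomposition orthogonal, is negative definite on $\mathfrak k_0$, and is positive definite on $\mathfrak s_0$. For $M$, use its restriction.

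Let $T$ be a maximal torus of the connected group $L$. It is also maximal in $K$. Let $\widehat T\subset i\mathfrak t_0^*$ be its character lattice. Let $R\supset R_M$ be the roots of $\mathfrak t$ in $\mathfrak k$ and $\mathfrak l$, with Weyl groups $W\supset W_M$.

We treat modules for spin double covers as Lie algebra modules. All the $\mathfrak k$- and $\mathfrak l$-modules below are completely reducible, with finite multiplicities.

**Infinitesimal characters.** Let $H=TA$ be the Cartan subgroup containing $T$. An element of $\mathfrak h^*$ is written as a pair $(\lambda_1,\lambda_2)\in\mathfrak t^*\times\mathfrak t^*$. Its restriction to $\mathfrak t$ is $\lambda_1-\lambda_2$, and its restriction to $\mathfrak a_0\cong i\mathfrak t_0$ is $\lambda_1+\lambda_2$. Infinitesimal characters of $G$ are $W\times W$-orbits of pairs. For $\Lambda\in i\mathfrak t_0^*$ put
$$\chi_\Lambda=(\Lambda/2,-\Lambda/2).$$
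This is $\Lambda$ extended by zero on $\mathfrak a$.

A pair is *regular* if both entries are regular, and *real* if both lie in $i\mathfrak t_0^*$. It is *integral* if it is real and both entries take integer values on coroots.

For semisimple $G$, reality follows from the condition on coroots. In general it also holds in the setting of [BP], where $\xi$ is taken trivial on $A$. It is needed to exclude examples such as $G=M=\mathbb C^\times$ with $\xi(z)=|z|^i$.

**Spin modules.** If an orthogonal module has nonzero weights $\pm\beta_1,\dots,\pm\beta_k$ and a zero weight space of dimension $d$, its spin module has character
$$2^{\lfloor d/2\rfloor}\prod_j\big(e^{\beta_j/2}+e^{-\beta_j/2}\big)$$
[HP2, Chapter 2]. Let $S_G$, $S_M$ and $S$ be the spin modules of $\mathfrak s$, of $\mathfrak s\cap\mathfrak m$, and of the orthogonal complement of $\mathfrak s\cap\mathfrak m$ in $\mathfrak s$.

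These three spaces have nonzero weights $R$, $R_M$ and $R\setminus R_M$, with $d=r$, $r$ and $0$ respectively. Comparing characters shows that the three spin modules are self-dual and that
$$S_G|_{\mathfrak l}\cong S\otimes S_M. \tag{1}$$

**Induction** [Kn, Chapters VII–VIII]. If $\sigma$ is irreducible and unitary, then $\pi=\operatorname{Ind}_P^G\sigma$ is unitary and admissible. Any pair representing the infinitesimal character of $\sigma$ also represents that of $\pi$. For every finite-dimensional $K$-module $V$, Frobenius reciprocity gives
$$\operatorname{Hom}_K(V,\pi)\cong\operatorname{Hom}_L(V,\sigma). \tag{2}$$

**The Dirac operator.** Let $X$ be an admissible unitary $(\mathfrak g,K)$-module with an infinitesimal character. The Dirac operator $D$ on $X\otimes S_G$ is self-adjoint, and $H_D(X)=\ker D=\ker D^2$. We use the same two general theorems as [BP]; see also [HP2, Chapter 3]. For reducible $X$ they apply summand by summand.

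- **Parthasarathy** [P1, P2]. If $X$ has infinitesimal character $\chi_\Lambda$, then $D^2$ acts on each copy of $E(\delta)$ in $X\otimes S_G$ by the scalar $|\delta+\rho|^2-|\Lambda|^2$, and this scalar is nonnegative.
- **Huang–Pandžić** [HP1, Theorem 2.3]. If $E(\delta)$ occurs in $H_D(X)$, then $X$ has infinitesimal character $\chi_{\delta+\rho}$.

They give the usual criterion, which we apply to both $G$ and $M$.

**(D1)** *If $H_D(X)\ne0$, then $X$ has infinitesimal character $\chi_\Lambda$ for some regular $\Lambda\in\widehat T$.*

**(D2)** *Suppose $X$ has infinitesimal character $\chi_\Lambda$, with $\Lambda\in\widehat T$ regular and dominant. Then $H_D(X)$ is the whole $E(\Lambda-\rho)$-isotypic component of $X\otimes S_G$. Every other constituent $E(\delta)$ of $X\otimes S_G$ satisfies $|\delta+\rho|>|\Lambda|$.*

For (D1), take $E(\delta)\subset H_D(X)$ and $\Lambda=\delta+\rho$. This lies in $\widehat T$ because all weights of $X\otimes S_G$ lie in $\widehat T-\rho$.

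For (D2), Parthasarathy's theorem gives $|\delta+\rho|\ge|\Lambda|$, and $H_D(X)$ is the sum of the isotypic components where equality holds. For such a component, the Huang–Pandžić theorem gives $\delta+\rho\in W\Lambda$. Both weights are dominant, so $\delta+\rho=\Lambda$.

## 3. Proof of Theorem A

**Absorbing the character.** Put $\sigma=\pi_M\otimes\xi$. The infinitesimal character of $\pi_M$ is real by (D1), and that of $\sigma$ is real by hypothesis. So $d\xi$ is real on $\mathfrak a_0$. Since $\xi$ is unitary, $d\xi$ vanishes on $\mathfrak a_0$, and hence on $\mathfrak s_0\cap\mathfrak m_0=\operatorname{Ad}(L)\mathfrak a_0$. Thus $\sigma$ and $\pi_M$ have the same Dirac operator, and $H_D(\sigma)\ne0$.

By (D1) for $M$ and the regularity hypothesis,
$$\sigma\text{ has infinitesimal character }\chi_\Lambda,\text{ with }\Lambda\in\widehat T\text{ regular for }R. \tag{$*$}$$

**Frobenius reciprocity.** Choose positive roots using $\Lambda$, without reference to $P$:
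$$R^+=\{\alpha\in R:\langle\Lambda,\alpha\rangle>0\},\qquad R_M^+=R^+\cap R_M.$$
Put $E=E(\Lambda-\rho)$ and $F=F(\Lambda-\rho_M)$. The weights of $E\otimes S_G$ lie in $\Lambda+\mathbb ZR\subset\widehat T$, so $E\otimes S_G$ is a $K$-module. By (1), (2) and self-duality of the spin modules,
$$
\begin{aligned}
\operatorname{Hom}_{\mathfrak k}(E,\ \pi\otimes S_G)
&\cong\operatorname{Hom}_K(E\otimes S_G,\ \pi)\\
&\cong\operatorname{Hom}_L(E\otimes S\otimes S_M,\ \sigma)\\
&\cong\operatorname{Hom}_{\mathfrak l}(E\otimes S,\ \sigma\otimes S_M).
\end{aligned}\tag{3}
$$

**The top weight.** In the order defined by $R^+$, the modules $E$ and $S$ have greatest weights $\Lambda-\rho$ and $\rho-\rho_M$, each of multiplicity one. So $E\otimes S$ has greatest weight
$$(\Lambda-\rho)+(\rho-\rho_M)=\Lambda-\rho_M,$$
again of multiplicity one. A vector of this weight is killed by the root vectors for $R_M^+$, since $R_M^+\subset R^+$. Therefore
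$$F\text{ occurs exactly once in }E\otimes S. \tag{4}$$

Since $H_D(\sigma)\neq0$, (D2) for $M$ shows that $F$ also occurs in $\sigma\otimes S_M$. Hence the space (3) is nonzero, and $H_D(\pi)\ne0$ by (D2) for $G$. $\qquad\blacksquare$

## 4. The multiplicity and the converse

### Proof of Theorem B

First assume $(*)$. This is all that was used to prove (3) and (4). We claim that $F$ is the only possible common constituent of $E\otimes S$ and $\sigma\otimes S_M$.

Let $F(\delta)$ occur in $E\otimes S$. Since $\rho_M$ is a weight of $S_M$, (1) shows that $\delta+\rho_M$ is a weight of the $K$-module $E\otimes S_G$. Its dominant $W$-conjugate $\nu$ is therefore also a weight. The greatest weight of this module is $\Lambda$, so $\Lambda-\nu$ is a sum of positive roots. Hence
$$|\Lambda|^2-|\delta+\rho_M|^2=\langle\Lambda-\nu,\ \Lambda+\nu\rangle\ge0.$$
By (D2) for $M$, every constituent $F(\delta)\not\cong F$ of $\sigma\otimes S_M$ violates this inequality. This proves the claim.

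Now (3) and (4) give $[\pi\otimes S_G:E]=[\sigma\otimes S_M:F]$. Call this number $m\geq0$. By (D2),
$$H_D(\sigma)\cong F^{\oplus m},\qquad H_D(\pi)\cong E^{\oplus m}.$$

It remains to check that each side of the asserted equivalence implies $(*)$. If $H_D(\sigma)\neq0$ and $\pi$ has regular infinitesimal character, this is (D1) for $M$.

Suppose instead that $H_D(\pi)\ne0$, and let $\chi=(\lambda_1,\lambda_2)$ represent the infinitesimal character of $\sigma$. By (D1) for $G$, the pair $\chi$ is real and regular, and $2\lambda_1\in\widehat T$.

A unitary module is isomorphic to the complex conjugate of its contragredient. So $\chi$ is $W_M\times W_M$-conjugate to $-\overline\chi$, where the bar is taken with respect to $\mathfrak h_0$. As $\chi$ is imaginary on $\mathfrak t_0$ and real on $\mathfrak a_0$, we have $-\overline\chi=(-\lambda_2,-\lambda_1)$. Thus $\lambda_2\in-W_M\lambda_1$, and $(*)$ holds with $\Lambda=2\lambda_1$. $\qquad\blacksquare$

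### Proof of Corollary C

Let $\xi$ be the inducing character. The first paragraph of §3, with $\pi_M$ trivial, shows that $d\xi$ vanishes on $\mathfrak s\cap\mathfrak m$. So $D=0$ on $\xi\otimes S_M$.

By Weyl's character formula, $F(\rho_M)$ has character $\prod_{\alpha\in R_M^+}(e^{\alpha/2}+e^{-\alpha/2})$. Hence $H_D(\xi)=\xi\otimes S_M$ consists of $2^{\lfloor r/2\rfloor}$ copies of the irreducible module $\xi\otimes F(\rho_M)$. Theorem B applies with $m=2^{\lfloor r/2\rfloor}$. $\qquad\blacksquare$

The same character formula for $G$ gives $2^{\lfloor r/2\rfloor}=[S_G:E(\rho)]$, which is the form in which [BP, Theorem 3.3] states the multiplicity.

### An example

Let $G=GL(3,\mathbb C)$ and $M=GL(2,\mathbb C)\times GL(1,\mathbb C)$, with $\sigma$ trivial. Then $\Lambda=(1,-1,0)$ and
$$R^+=\{e_1-e_3,\ e_3-e_2,\ e_1-e_2\}.$$
This positive system is compatible with neither parabolic subgroup having Levi factor $M$. Here $\rho=\Lambda$, so $E$ is trivial, and
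$$E\otimes S=F(\tfrac12,-\tfrac12,0)\oplus F(\tfrac12,\tfrac12,-1)\oplus F(-\tfrac12,-\tfrac12,1).$$
The module $\sigma\otimes S_M$ is two copies of the first summand, which is the top weight constituent. So $H_D(\pi)$ is two copies of the trivial module.

This agrees with a direct count: $S_G$ is two copies of the eight-dimensional adjoint module, and that module occurs once in $\pi|_K=L^2(\mathbb{CP}^2)$.
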